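# Tori and Cartan subgroups of arbitrary group schemes over Artinian and henselian local rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stasinski proved that the Greenberg functor identifies the maximal tori of a reductive group scheme over an Artinian local ring with algebraically closed residue field with the Cartan subgroups of the associated algebraic group. We remove every hypothesis on the group scheme, including smoothness and flatness, and we allow all perfect residue fields and many imperfect ones. The Greenberg functor gives a bijection on all subtori, commutes with their centralisers and normalisers, and gives a bijection on Cartan subgroups. We deduce that the Borel–Tits conjugacy theorem for maximal split tori, and Grothendieck's theorem on maximal tori, extend to all separated group schemes of finite presentation over henselian local rings. The conjugacy theorem characterises henselian rings among local rings.

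## 1. Introduction

A *subtorus* of a group scheme is a subgroup functor that is a torus. *Maximal* always means maximal for inclusion. A *Cartan subgroup* is the scheme-theoretic centraliser of a maximal subtorus. For a field $k$, we write $k_s\subset\bar k$ for separable and algebraic closures, and $p$ for the characteristic exponent (so $p=1$ in characteristic zero).

### 1.1 Known results

Let $A$ be an Artinian local ring with residue field $k$, and let $\mathcal F$ be the Greenberg functor [Gr, BGA]. Suppose that $k$ is algebraically closed and that $\mathbf G$ is reductive over $A$. Stasinski [St, Theorem 4.5] proved that $\mathbf T\mapsto\mathcal F\mathbf T$ is a bijection from the maximal tori of $\mathbf G$, which are its Cartan subgroups, to the Cartan subgroups of $\mathcal F\mathbf G$. I know of no stronger statement of this kind in the literature for mixed characteristic. Conrad, Gabber and Prasad [CGP, A.5.15] prove the analogue for Weil restrictions of smooth connected affine groups along finite reduced algebras over a field.

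The following is known about maximal tori themselves.

* Over a field, maximal split tori are rationally conjugate (Borel–Tits), and maximal tori stay maximal over $k_s$ (Grothendieck). Smoothness is not needed; see (F1) below. Sercombe [Se] has recently developed a different theory of Cartan subgroups for non-smooth affine groups over a field, based on connected subgroups of multiplicative type.
* For *smooth* affine groups over a henselian local ring, both theorems lift from the special fibre by deformation theory [SGA3, XI, §§4–5]; see also [Pr, Proposition 2.1].
* Maximal split tori are conjugate in *reductive* groups over connected semilocal rings [SGA3, XXVI, §6], and in semisimple groups over connected LG-rings [GN].

Without smoothness, the special fibre does not control the tori. For example, let $a\ne0$ lie in the maximal ideal of $A$. The subgroup $\{t: a(t-1)=0\}$ of $\mathbb G_{m,A}$ has special fibre $\mathbb G_m$, but it has no nontrivial subtorus.

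### 1.2 New results

**Definition.** A *Greenberg structure* on $A$ consists of

* a smooth connected affine $k$-scheme of commutative rings $\mathcal A$ with $\mathcal A(k)=A$;
* a homomorphism of ring schemes $\pi:\mathcal A\to\mathbb G_a$ which is the residue map on $k$-points and has nilpotent kernel on $\bar k$-points.

Its *Greenberg functor* is given by $\mathcal F\mathbf X(R)=\mathbf X(\mathcal A(R))$ for $k$-algebras $R$.

For perfect $k$, Greenberg's ring scheme is an example, and $\mathcal F$ is then the usual functor. We show in §3 that a Greenberg structure exists whenever $A$ contains a field or $[k:k^p]<\infty$, and that $\mathcal F$ takes schemes to schemes. For an $A$-torus $\mathbf S$, the group $\mathcal F\mathbf S$ has a unique maximal torus $\mathbf S^\flat$, which is canonically isomorphic to the special fibre $\mathbf S_k$ (see §4).

**Theorem A.** *Let $A$ be an Artinian local ring with a Greenberg structure. Let $\mathbf G$ be any $A$-group scheme, and put $G=\mathcal F\mathbf G$.*

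1. *For every $A$-torus $\mathbf S$ and every $k$-algebra $R$, applying $\mathcal F$ and restricting to $\mathbf S^\flat$ gives a bijection*
$$\operatorname{Hom}_{\mathcal A(R)\text{-gp}}(\mathbf S_{\mathcal A(R)},\mathbf G_{\mathcal A(R)})\longrightarrow\operatorname{Hom}_{R\text{-gp}}(\mathbf S^\flat_R,G_R),\qquad \mathbf f\mapsto\mathbf f^\flat .$$
2. *The map $\mathbf S\mapsto\mathbf S^\flat$ is a $\mathbf G(A)$-equivariant isomorphism from the ordered set of subtori of $\mathbf G$ to that of $G$. Split tori correspond to split tori.*
3. *For every subtorus $\mathbf S\subset\mathbf G$ there are equalities of subfunctors of $G$:*
$$\mathcal FZ_{\mathbf G}(\mathbf S)=Z_G(\mathcal F\mathbf S)=Z_G(\mathbf S^\flat),\qquad \mathcal FN_{\mathbf G}(\mathbf S)=N_G(\mathcal F\mathbf S)=N_G(\mathbf S^\flat).$$
4. *The map $\mathbf C\mapsto\mathcal F\mathbf C$ is a bijection from the Cartan subgroups of $\mathbf G$ to those of $G$.*
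5. *If $\mathbf G$ is affine and $\lambda$ is a cocharacter, then $\mathcal FP_{\mathbf G}(\lambda)=P_G(\lambda^\flat)$.*

Here $P(\lambda)$ is the subgroup of those $g$ for which $t\mapsto\lambda(t)g\lambda(t)^{-1}$ extends to $\mathbb A^1$.

Stasinski's theorem is the case of (4) in which $\mathbf G$ is reductive and $k=\bar k$; see Remark 4.2. When $\mathcal F$ is a Weil restriction, (1) is just adjunction. In mixed characteristic it is not formal, and its analogue for $\mu_p$ is false (Remark 4.3). Corollary 4.4 extends (2) and (4) to complete local rings.

Because Theorem A needs no flatness, it has consequences in which the Greenberg functor does not appear.

**Theorem B.** *Let $O$ be a henselian local ring, and let $\mathbf G$ be a separated $O$-group scheme of finite presentation.*

1. *Any two maximal split subtori of $\mathbf G$ are $\mathbf G(O)$-conjugate.*
2. *Every maximal subtorus of $\mathbf G$ remains maximal over the strict henselisation $O^{sh}$. Hence all maximal subtori have the same rank, and any two maximal subtori, or any two Cartan subgroups, become conjugate over $O^{sh}$.*

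There is no Noetherian hypothesis on $O$ and no hypothesis on its residue field.

**Theorem C.** *Over every local ring $O$ that is not henselian, there is a smooth affine group scheme $\mathbf G$ whose maximal split subtori are not all $\mathbf G(O)$-conjugate.*

Thus Theorem B(1) characterises henselian rings. This is analogous to the Krull–Schmidt theorem over henselian rings and Evans's partial converse [Ev], which suggested Theorem C.

The proof of Theorem A rests on the identity $\mathcal A(R[\Lambda])=\mathcal A(R)[\Lambda]$ for uniquely $p$-divisible $\Lambda$. It lets us lift a homomorphism after extracting all $p$-power roots of the characters. Rigidity then removes the roots. Theorem B follows by strong approximation. Artin approximation has been used in a related way for automorphism groups of singularities [Mü].

## 2. Standard facts

We write $D(M)$ for the diagonalisable group with character group $M$.

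**(F1)** *Let $H$ be a group scheme of finite type over a field $k$. Its maximal split subtori are $H(k)$-conjugate. Its maximal subtori remain maximal over every separable algebraic extension, and they all have the same dimension.*

For smooth connected affine $H$, see [CGP, C.2.3] and [SGA3, XIV, 1.1]. The general case reduces to this one. Indeed, the subgroup of $H_{k_s}$ generated by all subtori is smooth, connected and Galois-stable, and it is affine by Chevalley's structure theorem. So we may replace $H$ by the descent of this subgroup to $k$.

**(F2)** [SGA3, X, 4.6] *Over a henselian local ring, passage to the special fibre is an equivalence between categories of tori. Every torus is split by a finite étale local Galois extension.*

**(F3)** [SGA3, IX, 6.8] *A homomorphism from a torus to a separated group scheme of finite presentation has kernel of multiplicative type, and its image is a subtorus.* Over a local ring, the image of a split torus is therefore split.

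**(F4)** (Strong approximation, due to Pfister–Popescu and Popescu; see [Ro, Corollary 3.17].) *Let $(O,\mathfrak m)$ be an excellent henselian local ring and $X$ an $O$-scheme of finite type. There is an $N$ such that $X(O)$ and $X(O/\mathfrak m^N)$ have the same image in $X(O/\mathfrak m)$.*

The reference treats affine $X$. The general case follows by taking a finite affine cover.

**(F5)** *Let $\mathbf G$ be a separated group scheme over a ring $C$. Let $C'$ be a $C$-algebra that is free as a module, and let $x\in\mathbf G(C')$. The condition on a $C$-algebra $C_1$ that $x$ become trivial in $\mathbf G(C'\otimes_CC_1)$ defines a closed subscheme of $\operatorname{Spec}C$.*

Its ideal is generated by the coordinates, in a basis of $C'$, of the elements of the ideal of $x^{-1}(1)$. Applying this to commutators, and using Galois descent, shows that all the centralisers below are closed subschemes.

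Every group scheme over an Artinian local ring is separated, because its unit section is an immersion whose image is a closed point.

## 3. Greenberg structures

Fix a Greenberg structure $(\mathcal A,\pi)$ on $A$.

**Lemma 3.1.** *Let $\mathcal I\subset\mathcal A$ be a smooth connected closed ideal subscheme, possibly $\mathcal A$ itself.*

(a) *Over $\bar k$ we have $\pi=\rho^q$, where $q$ is a power of $p$ and $\rho:\mathcal A_{\bar k}\to\mathbb G_a$ is a smooth surjective ring homomorphism. If $\mathcal M=\ker\rho$, then the ideal $\mathcal M(R)$ is nilpotent for every $\bar k$-algebra $R$.*

(b) *The unit group $\mathcal A^\times$ is $\pi^{-1}(\mathbb G_m)$. There is a unique $k$-homomorphism $\tau:\mathbb G_m\to\mathcal A^\times$ with $\rho\tau=\mathrm{id}$. We have $\mathcal A^\times_{\bar k}=\tau(\mathbb G_m)\times(1+\mathcal M)$, and $1+\mathcal M$ is smooth, connected and unipotent.*

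(c) *There is a chain of smooth connected ideals $\mathcal I_{\bar k}=\mathcal I_0\supset\dots\supset\mathcal I_d=0$ with $\mathcal I_j/\mathcal I_{j+1}\cong\mathbb G_a$. On this quotient, $a\in\mathcal A_{\bar k}$ acts as multiplication by $\rho(a)^{w_j}$, where $w_j$ is a power of $p$.*

(d) *The additive group of $\mathcal I$ is $k$-split unipotent. The map $\tau$ extends to a multiplicative morphism $\mathbb A^1\to\mathcal A$.*

*Proof.* (a) The homomorphism $\pi$ is nonconstant, hence surjective. If $d\pi\neq0$, it is smooth. If $d\pi=0$, then $p>1$ and the function $\pi$ is a $p$-th power on the smooth variety $\mathcal A_{\bar k}$. Its $p$-th root is again a ring homomorphism, by reducedness. Extraction of roots stops after finitely many steps, because $\pi$ vanishes to finite order at $0$. This gives $\rho$.

For large $n$, the $n$-fold product map $\mathcal M\times\dots\times\mathcal M\to\mathcal A_{\bar k}$ vanishes on $\bar k$-points. Its source is smooth, so it vanishes identically.

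(b) The map $\rho$ is faithfully flat with nilpotent kernel, and inverses descend. This gives $\mathcal A^\times=\pi^{-1}(\mathbb G_m)$. So $\mathcal A^\times$ is smooth, connected, affine and commutative.

Suppose that $x\in1+\mathcal M(\bar k)$ satisfies $x^\ell=1$ for a prime $\ell\ne p$. Then $1+x+\dots+x^{\ell-1}$ is a unit, so $x=1$. Hence the smooth commutative group $1+\mathcal M$ is unipotent.

It follows that $\rho$ maps the unique maximal torus $T$ of $\mathcal A^\times$ isomorphically onto $\mathbb G_m$. The character $\rho|_T$ is defined over $k$, because its $q$-th power is and the character group is torsion-free. Take $\tau=(\rho|_T)^{-1}$. The product decomposition follows, and it shows that $1+\mathcal M$ is connected.

(c) Take a maximal chain of smooth connected ideals, and let $V$ be one of the successive quotients. It has no nonzero proper smooth connected submodule. For $m\in\mathcal M(\bar k)$, the submodule $mV$ is proper because $m$ is nilpotent, so it is zero. By reducedness, $\mathcal A_{\bar k}$ acts on $V$ through $\rho$.

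For $0\ne v\in V(\bar k)$, the map $\mathbb G_a\to V$, $t\mapsto tv$, must be surjective. So $V\cong\mathbb G_a$ as a group. Each $t\in\bar k^\times$ acts by a group automorphism, hence by a scalar $c(t)$. The function $c$ is a nonzero polynomial that is both additive and multiplicative. Therefore $c(t)=t^w$ with $w$ a power of $p$.

(d) Let $\mathbb G_m$ act on $\mathcal I$ through $\tau$. By (c), all its weights on $\operatorname{Lie}\mathcal I$ are positive. Let $\lambda$ be the evident cocharacter of $\mathcal I\rtimes\mathbb G_m$. By [CGP, 2.1.8 and 2.1.10], the subgroup $U(\lambda)$ of points contracted to the identity by $\lambda$ is smooth and $k$-split unipotent, and its Lie algebra is the sum of the positive weight spaces. It is contained in $\mathcal I$, so it equals $\mathcal I$.

Taking $\mathcal I=\mathcal A$, we see that $t\mapsto\tau(t)\cdot1$ extends to $\mathbb A^1$. The extension is multiplicative by density. ∎

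For a commutative monoid $\Lambda$ and a $k$-algebra $R$, define a ring homomorphism, natural in $R$ and $\Lambda$, by
$$\theta:\mathcal A(R)[\Lambda]\longrightarrow\mathcal A(R[\Lambda]),\qquad \sum a_m e^m\longmapsto\sum a_m\,\tau(e^m).$$

**Lemma 3.2.** *Let $R$ be any $k$-algebra.*

(a) *If multiplication by $p$ is bijective on $\Lambda$, then $\theta$ is an isomorphism.*

(b) *For $r\in R$, the map $\mathcal A(R)[\tau(r)^{-1}]\to\mathcal A(R[r^{-1}])$ is an isomorphism.*

For Witt vectors these identities are familiar; compare the treatment of relatively perfect algebras in [Ka, BS].

*Proof.* Suppose first that $R$ is a $\bar k$-algebra. Use the chain of Lemma 3.1(c) for $\mathcal I=\mathcal A$. Each $\mathcal I_{j+1}$ is a successive extension of copies of $\mathbb G_a$, so it has no nontrivial torsors over affine schemes. Hence $\mathcal I_j(R')/\mathcal I_{j+1}(R')=R'$ for every $\bar k$-algebra $R'$.

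Both maps respect the resulting finite filtrations. On the $j$-th graded pieces they are
$$R[\Lambda]\to R[\Lambda],\quad xe^m\mapsto xe^{w_jm},\qquad\text{and}\qquad R[r^{-w_j}]\to R[r^{-1}].$$
These maps are bijective.

For general $R$, put $\bar R=R\otimes_k\bar k$. In both (a) and (b), the source and the target for $R$ are the equalisers of the corresponding objects for $\bar R\rightrightarrows\bar R\otimes_R\bar R$. This follows from faithfully flat descent and the exactness of direct sums and localisation. So the first case implies the general one. ∎

**Lemma 3.3.**

(a) *For every $A$-scheme $\mathbf X$, the functor $\mathcal F\mathbf X$ is a $k$-scheme, of finite type if $\mathbf X$ is. The morphism $\pi:\mathcal F\mathbf X\to\mathbf X_k$ induced by $\pi$ is affine.*

(b) *Let $k'/k$ be finite Galois with group $\Gamma$. Then $A'=\mathcal A(k')$ is the finite étale local $A$-algebra with residue field $k'$. For every $k$-algebra $R$ we have $\mathcal A(R\otimes_kk')=\mathcal A(R)\otimes_AA'$.*

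In particular, $\mathcal A_{k'}$ is a Greenberg structure on $A'$, and its functor sends $\mathbf X_{A'}$ to $(\mathcal F\mathbf X)_{k'}$.

*Proof.* (a) If $\mathbf X$ is affine, its equations define $\mathcal F\mathbf X$ as a closed subscheme of a product of copies of $\mathcal A$. Finitely many copies suffice if $\mathbf X$ is of finite type.

By Lemma 3.1(a), the kernel of $\pi:\mathcal A(R)\to R$ is a nil ideal. The image contains $\pi\tau(r)=r^q$ for every $r\in R$. So $\operatorname{Spec}R\to\operatorname{Spec}\mathcal A(R)$ is a homeomorphism. Together with Lemma 3.2(b), this shows that $\mathcal F\mathbf X$ is a Zariski sheaf, and that $\mathcal F\mathbf U=\pi^{-1}(\mathbf U_k)$ for open $\mathbf U\subset\mathbf X$. Thus the affine schemes $\mathcal F\mathbf U$, for $\mathbf U$ in an affine open cover of $\mathbf X$, form an open cover of $\mathcal F\mathbf X$. All the assertions follow.

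(b) By Lemma 3.1(b), $A'$ is local with residue field $\pi(A')\subset k'$. This field contains $k$ and $k'^q$. Since $k'/k$ is separable, it equals $k'$.

We have $A'^\Gamma=A$, and $\Gamma$ acts faithfully on the residue field of $A'$. By the criterion of [CHR, Theorem 1.3], $A'/A$ is a $\Gamma$-Galois extension. The last formula is Galois descent for the $A'$-module $\mathcal A(R\otimes_kk')$, whose module of invariants is $\mathcal A(R)$. ∎

The next construction starts from the ghost map used by Kato [Ka]. See Bertapelle–Suzuki [BS] for other Greenberg transforms over imperfect fields.

**Proposition 3.4.** *An Artinian local ring $(A,\mathfrak m)$ has a Greenberg structure if it contains a field, or if $[k:k^p]<\infty$.*

*Proof.* If $A$ contains a field, choose a coefficient field and put $\mathcal A(R)=A\otimes_kR$. So assume $p>1$ and $[k:k^p]<\infty$.

Choose $N$ with $\mathfrak m^{N+1}=0$. Put $Q=p^N$, and let $W$ denote Witt vectors of length $N+1$. The ghost homomorphism
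$$W(A)\to A,\qquad (a_0,\dots,a_N)\mapsto\sum p^ia_i^{p^{N-i}},$$
kills $W(\mathfrak m)$, since $i+p^{N-i}\geq N+1$. It therefore induces $\phi:W(k)\to A$, with $\phi([\bar a])=a^Q$ for $a\in A$. Since $[k:k^Q]<\infty$, the ring $W(k)$ is Artinian and $A$ is finite over it.

Choose generators $a_1,\dots,a_d$ of the $W(k)$-algebra $A$, and put
$$\mathcal B(R)=W(R)[x_1,\dots,x_d]/(x_i^Q-[\bar a_i]),\qquad B=\mathcal B(k).$$
As a scheme, $\mathcal B$ is an affine space. The assignment $x_i\mapsto a_i$ defines a surjection $B\to A$. Let $I=(h_1,\dots,h_m)$ be its kernel. Define $\pi$ as the composite
$$\mathcal B(R)\longrightarrow R[x_1,\dots,x_d]/(x_i^Q-\bar a_i)\xrightarrow{\ y\mapsto y^Q\ }R .$$
Its kernel is nilpotent for $R=k$ and for $R=\bar k$. On $B$ it agrees with $B\to A\to k$, as one checks on $W(k)$ and on the $x_i$. Thus $(\mathcal B,\pi)$ is a Greenberg structure on $B$.

Let $\mathcal I$ be the image of $\mathcal B^m\to\mathcal B$, $(b_j)\mapsto\sum h_jb_j$. It is a smooth connected closed ideal, it is killed by $\pi$, and $\mathcal I(\bar k)=I\mathcal B(\bar k)$. Put $\mathcal A=\mathcal B/\mathcal I$. By Lemma 3.1(d), $H^1(k,\mathcal I)=0$, so $\mathcal A(k)=B/\mathcal I(k)$. Clearly $I\subset\mathcal I(k)$, and it remains to prove the reverse inclusion.

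By [EGA, $0_{\mathrm{III}}$, 10.3.1] there is a flat local extension $A\subset\bar A$ with maximal ideal $\mathfrak m\bar A$ and residue field $\bar k$. The ghost construction gives a map $W(\bar k)\to\bar A$ extending $\phi$. Hence $B\to A\to\bar A$ extends to $\mathcal B(\bar k)=B\otimes_{W(k)}W(\bar k)$. This extension kills $I\mathcal B(\bar k)$, which contains $\mathcal I(k)$. Since $A\to\bar A$ is injective, $\mathcal I(k)\subset I$. ∎

## 4. Proof of Theorem A

We need the following case of Grothendieck's rigidity theorem [SGA3, IX, §3]. We include the proof to show that no finiteness hypothesis is needed.

**Lemma 4.1.** *Let $J$ be a nilpotent ideal of a ring $B$, let $\mathbf H$ be a $B$-group scheme, and let $L$ be an abelian group. A homomorphism $u:D(L)_B\to\mathbf H$ that is trivial modulo $J$ is trivial.*

*Proof.* By induction we may assume $J^2=0$. Let $\omega$ be the conormal module of the unit section. For a $B$-algebra $C$, the kernel of $\mathbf H(C)\to\mathbf H(C/JC)$ is naturally the additive group $\operatorname{Hom}_B(\omega,JC)$. So $u$ is given by a linear map $\omega\to J[L]$. Since $u$ is a homomorphism, each value $\sum c_le^l$ of this map satisfies
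$$\sum c_l\,e^l\otimes e^l=\sum c_l\,(e^l\otimes1+1\otimes e^l).$$
Comparing coefficients of $e^l\otimes e^l$ gives $c_l=0$ for $l\neq0$, and $c_0=2c_0$. So $u$ is trivial. ∎

**The torus $\mathbf S^\flat$.** If $\mathbf S=D(M)_A$ is a split torus, then $\mathcal F\mathbf S=\underline{\operatorname{Hom}}(M,\mathcal A^\times)$. Composition with $\tau$ embeds $\mathbf S_k=\underline{\operatorname{Hom}}(M,\mathbb G_m)$ in this group, functorially in $M$. By (F2) and Lemma 3.3(b), Galois descent gives an embedding $\mathbf S_k\to\mathcal F\mathbf S$ for every $A$-torus $\mathbf S$. Call its image $\mathbf S^\flat$.

By Lemma 3.1(b), the quotient $\mathcal F\mathbf S/\mathbf S^\flat$ is, over $\bar k$, a successive extension of copies of $\mathbb G_a$. Over any ring, a torus has no nonzero homomorphism to $\mathbb G_a$. Hence:

$(*)$ For every $k$-algebra $R$, every homomorphism from an $R$-torus to $(\mathcal F\mathbf S)_R$ factors through $\mathbf S^\flat_R$.

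In particular, $\mathbf S^\flat$ is the unique maximal torus of $\mathcal F\mathbf S$.

In the rest of the proof, $R$ is a $k$-algebra and $B=\mathcal A(R)$.

**Proof of (1).** Assume first that $\mathbf S=D(M)_A$. For any abelian group $L$, the map $\theta$ induces a group homomorphism
$$\mathbf G(B[L])\longrightarrow\mathbf G(\mathcal A(R[L]))=G(R[L]),\qquad x\mapsto x^\flat,$$
which is natural in $L$. For $L=M$ it restricts to the map in the theorem.

Put $\Lambda=M[1/p]$. By Lemma 3.2(a), $x\mapsto x^\flat$ is bijective for $L=\Lambda$ and for $L=\Lambda\oplus\Lambda$. A point $x\in\mathbf G(B[\Lambda])$ is a homomorphism $D(\Lambda)_B\to\mathbf G_B$ exactly when
$$\delta_*x=i_{1*}x\cdot i_{2*}x,$$
where $\delta,i_1,i_2:\Lambda\to\Lambda\oplus\Lambda$ are the diagonal and the two inclusions. The same description holds for $G$. So we obtain a bijection
$$\operatorname{Hom}(D(\Lambda)_B,\mathbf G_B)\xrightarrow{\ \sim\ }\operatorname{Hom}(D(\Lambda)_R,G_R).\tag{4.1}$$
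The homomorphism $\nu:D(\Lambda)\to D(M)$ is affine and faithfully flat. Thus (4.1) implies injectivity in (1).

For surjectivity, let $f:D(M)_R\to G_R$ be a homomorphism. By (4.1), there is a homomorphism $\mathbf h:D(\Lambda)_B\to\mathbf G_B$ with $\mathbf h^\flat=f\nu$. Put $L=\Lambda/M$, and let $u$ be the restriction of $\mathbf h$ to $\ker\nu=D(L)_B$. By naturality, $u^\flat=1$.

Put $\bar R=R\otimes_k\bar k$, and let $J$ be the kernel of $B\hookrightarrow\mathcal A(\bar R)\xrightarrow{\rho}\bar R$. It is nilpotent by Lemma 3.1(a). Since $\rho\tau=\mathrm{id}$, the composite
$$B[L]\xrightarrow{\ \theta\ }\mathcal A(R[L])\longrightarrow\mathcal A(\bar R[L])\xrightarrow{\ \rho\ }\bar R[L]$$
simply applies $B\to\bar R$ to the coefficients. Hence $\ker\theta\subset J[L]$.

The equality $u^\flat=1$ says that the ideal of the closed subscheme $u^{-1}(1)\subset\operatorname{Spec}B[L]$ lies in $\ker\theta$. So $u$ is trivial modulo $J$. By Lemma 4.1, $u$ is trivial.

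By faithfully flat descent, $\mathbf h=\mathbf f\nu$ for a homomorphism $\mathbf f:D(M)_B\to\mathbf G_B$. Then $\mathbf f^\flat\nu=f\nu$, so $\mathbf f^\flat=f$.

For a general torus $\mathbf S$, choose a finite Galois extension $k'/k$ such that $A'=\mathcal A(k')$ splits $\mathbf S$. The map in (1) for the algebra $R\otimes_kk'$ is Galois-equivariant, and it is bijective by the split case. Since $\mathcal A(R\otimes_kk')=B\otimes_AA'$, taking invariants gives the result for $R$. ∎

We record two consequences. By construction,
$$(g\mathbf fg^{-1})^\flat=g\mathbf f^\flat g^{-1}\qquad\text{for }g\in\mathbf G(B)=G(R).\tag{4.2}$$
Next, let $\mathbf S'\subset\mathbf G$ be a subtorus. Applying (1) to both $\mathbf S'$ and $\mathbf G$, and then using $(*)$, we get
$$\mathbf f\text{ factors through }\mathbf S'_B\iff\mathbf f^\flat\text{ factors through }(\mathcal F\mathbf S')_R\iff\mathbf f^\flat\text{ factors through }(\mathbf S')^\flat_R.\tag{4.3}$$

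**Proof of (2).** The functor $\mathcal F$ preserves monomorphisms, so $\mathbf S^\flat$ is a subtorus of $G$. By (4.3), $\mathbf S\subset\mathbf S'$ if and only if $\mathbf S^\flat\subset(\mathbf S')^\flat$. Equivariance follows from (4.2). The assertion about split tori follows from (F2), since $\mathbf S^\flat\cong\mathbf S_k$.

It remains to prove surjectivity. Let $T\subset G$ be a subtorus, and choose an $A$-torus $\mathbf S$ with $\mathbf S_k\cong T$. By (1), the inclusion of $T$ is $\mathbf f^\flat$ for some $\mathbf f:\mathbf S\to\mathbf G$. We must show that $\mathbf K=\ker\mathbf f$ is trivial.

After a Galois extension, we may assume $\mathbf S=D(M)_A$. Then $\mathbf K_k=D(L)_k$ for a quotient $L$ of $M$. By Lemma 4.1, $\mathbf f$ kills $D(L)_A$. By naturality, $\mathbf f^\flat$ kills $D(L)_k$. Hence $L=0$.

The augmentation ideal $I$ of $\mathbf K$ is a direct summand of its coordinate ring, so $I/\mathfrak mI=0$. As $\mathfrak m$ is nilpotent, $I=0$. ∎

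**Proof of (3).** Let $g\in G(R)$. By (4.2) and the injectivity in (1), $g$ centralises $\mathbf S_B$ if and only if it centralises $\mathbf S^\flat_R$. So the evident inclusions
$$\mathcal FZ_{\mathbf G}(\mathbf S)\subset Z_G(\mathcal F\mathbf S)\subset Z_G(\mathbf S^\flat)$$
are equalities.

If $g$ normalises $\mathbf S_B$, it normalises $(\mathcal F\mathbf S)_R$. If it normalises $(\mathcal F\mathbf S)_R$, it normalises $\mathbf S^\flat_R$ by $(*)$. If it normalises $\mathbf S_R^\flat$, then (4.2) and (4.3), applied to $g$ and $g^{-1}$, show that it normalises $\mathbf S_B$. ∎

**Proof of (4).** By (2) and (3), the groups $\mathcal FZ_{\mathbf G}(\mathbf T)=Z_G(\mathbf T^\flat)$, for $\mathbf T$ maximal, are exactly the Cartan subgroups of $G$.

Suppose that two maximal subtori $\mathbf T_1,\mathbf T_2$ give the same group. Then $\mathbf T_1^\flat$ and $\mathbf T_2^\flat$ commute, so their product is a subtorus of $G$. By maximality $\mathbf T_1^\flat=\mathbf T_2^\flat$, and hence $\mathbf T_1=\mathbf T_2$. ∎

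**Proof of (5).** For $g\in G(R)$, put $x=\lambda(t)g\lambda(t)^{-1}\in\mathbf G(B[\mathbb Z])$. Then $x^\flat=\lambda^\flat(t)g\lambda^\flat(t)^{-1}$. We must show that $x\in\mathbf G(B[\mathbb N])$ if and only if $x^\flat\in G(R[\mathbb N])$. Since $\mathbf G$ is affine, it suffices to show that for $b\in B[\mathbb Z]$,
$$b\in B[\mathbb N]\iff\theta(b)\in\mathcal A(R[\mathbb N]).$$
The forward implication is naturality of $\theta$. Conversely, Lemma 3.2(a) for the monoids $\mathbb N[1/p]\subset\mathbb Z[1/p]$ gives $b\in B[\mathbb Z]\cap B[\mathbb N[1/p]]=B[\mathbb N]$. ∎

**Remark 4.2.** If $\mathbf G$ is of finite type, all its maximal subtori have the same rank, by (2) and (F1). If $\mathbf G$ is smooth and affine, a maximal torus of $\mathbf G_k$ lifts to $\mathbf G$ [SGA3, IX, 3.6]. So in that case our maximal subtori are exactly the maximal tori in the fibrewise sense of [SGA3] and [St]. In a reductive group they are their own centralisers. Thus (4) contains Stasinski's theorem.

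**Remark 4.3.** The analogue of (1) for $\mu_p$ is false. Let $A$ be the ring of Witt vectors of length two over a perfect field of characteristic $p$, and let $\mathbf G=\mathbb G_a\rtimes\mathbb G_m$. The element $p\in\mathbb G_a(A)$ does not centralise $\mu_{p,A}$, because $p(t-1)\ne0$ in $A[t]/(t^p-1)$. It does centralise $\tau(\mu_{p,k})$, because $[t]\cdot p=(0,t^p)$. So two distinct homomorphisms $\mu_{p,A}\to\mathbf G$ induce the same homomorphism $\mu_{p,k}\to G$.

**Corollary 4.4.** *Let $(O,\mathfrak m)$ be a complete Noetherian local ring with perfect residue field $k$, and let $\mathbf G$ be an affine $O$-group scheme of finite type. Let $L^+\mathbf G$ be the inverse limit of the usual Greenberg transforms of the groups $\mathbf G_n=\mathbf G\otimes O/\mathfrak m^n$. Then the ordered sets of subtori of $\mathbf G$ and of $L^+\mathbf G$ are isomorphic, and $\mathbf C\mapsto L^+\mathbf C$ is a bijection on Cartan subgroups.*

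*Proof.* Here $\tau$ is the Teichmüller map, so it is compatible with change of $n$. For an $O$-torus $\mathbf S$, Grothendieck's algebraisation theorem [SGA3, IX, 7.1] says that $\operatorname{Hom}(\mathbf S,\mathbf G)=\varprojlim\operatorname{Hom}(\mathbf S_n,\mathbf G_n)$. With Theorem A(1), this gives a bijection
$$\operatorname{Hom}(\mathbf S,\mathbf G)\to\operatorname{Hom}(\mathbf S_k,L^+\mathbf G),\qquad\mathbf f\mapsto\mathbf f^\flat,$$
natural in $\mathbf S$ and $\mathbf G$.

If $\mathbf f$ is a monomorphism, so is $\mathbf f^\flat$. Conversely, suppose that $\mathbf f^\flat$ is a monomorphism. Since $\mathbf S_k$ is Noetherian, $\mathbf f_n^\flat$ is a monomorphism for large $n$. Then so is $\mathbf f_n$, by the proof of A(2). By (F3), $\ker\mathbf f$ is of multiplicative type with trivial special fibre, so it is trivial.

Together with (F2), this gives the isomorphism of ordered sets. Taking the limit in A(3) gives $L^+Z_{\mathbf G}(\mathbf S)=Z_{L^+\mathbf G}(\mathbf S^\flat)$. The proof of A(4) now applies unchanged. ∎

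## 5. Proof of Theorem B

### 5.1 Reductions

Call a local ring *small* if it is the henselisation of a finitely generated $\mathbb Z$-algebra at a prime. A small ring is excellent, and its residue field is finitely generated.

Every henselian local ring $O$ is a filtered colimit of small rings along local homomorphisms, and $O^{sh}$ is the colimit of their strict henselisations. Separated group schemes of finite presentation, tori, and monomorphisms between them descend to some stage of such a colimit [EGA, IV, §8].

We shall prove the following two statements for all $O$ and $\mathbf G$ as in Theorem B.

* **(I)** Any two split subtori of $\mathbf G$ have $\mathbf G(O)$-conjugates that lie in a common split subtorus.
* **(II)** If $\mathbf G_{O^{sh}}$ has a subtorus of rank $r$, then $\mathbf G$ has a subtorus of rank at least $r$.

Statement (I) gives B(1) at once.

To deduce B(2), let $\mathbf T$ be a maximal subtorus of $\mathbf G$, and let $\mathbf T'\supset\mathbf T_{O^{sh}}$ be a subtorus of $\mathbf G_{O^{sh}}$. The group $\mathbf Z=Z_{\mathbf G}(\mathbf T)$ is separated and of finite presentation, by (F5) and descent to a small ring. Since $\mathbf T'\subset\mathbf Z_{O^{sh}}$, statement (II) gives a subtorus $\mathbf T_1\subset\mathbf Z$ with $\operatorname{rk}\mathbf T_1\geq\operatorname{rk}\mathbf T'$. By (F3), $\mathbf T\mathbf T_1$ is a subtorus of $\mathbf G$, so $\mathbf T_1\subset\mathbf T$. Comparing ranks gives $\mathbf T'=\mathbf T_{O^{sh}}$. The remaining assertions of B(2) follow from B(1) over $O^{sh}$, where all tori split.

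The hypotheses of (I) and (II) descend to a small ring, and their conclusions are preserved by base change. **So from now on $O$ is small.**

Let $\mathfrak m$ be the maximal ideal of $O$ and $k$ its residue field. Put $O_n=O/\mathfrak m^n$ and $\mathbf G_n=\mathbf G_{O_n}$. By Proposition 3.4 we may choose a Greenberg structure on each $O_n$. No compatibility between these choices is needed. Let $G_n$ be the Greenberg transform of $\mathbf G_n$. It is a $k$-group scheme of finite type.

### 5.2 Passing from the Artinian quotients to $O$

**Lemma 5.1.** *Let $O'/O$ be a finite étale local Galois extension with group $\Gamma$, and put $O'_n=O'\otimes_OO_n$. Let $\mathbf S_1,\dots,\mathbf S_m$ be split subtori of $\mathbf G_{O'}$. Suppose that for all large $n$ there are a subtorus $\mathbf T_n\subset\mathbf G_n$ and elements $g_{i,n}\in\mathbf G(O'_n)$ such that*
$$g_{i,n}(\mathbf S_i)_{O'_n}\,g_{i,n}^{-1}\subset(\mathbf T_n)_{O'_n}\qquad(1\le i\le m).$$
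*Then there are a subtorus $\mathbf T\subset\mathbf G$, split by $O'$, and elements $g_i\in\mathbf G(O')$ such that $g_i\mathbf S_ig_i^{-1}\subset\mathbf T_{O'}$ for all $i$.*

*Proof.* The rings $O'_n$ are local and $\mathbf G$ is quasi-compact. So there are affine opens $\mathbf U_i\subset\mathbf G_{O'}$ such that, for infinitely many $n$, we have $g_{i,n}\in\mathbf U_i(O'_n)$ for all $i$. Put $Y=\prod_i\operatorname{Res}_{O'/O}\mathbf U_i$. This is an affine $O$-scheme of finite type.

Write the inclusion of $\mathbf S_i$ as $\iota_i:\mathbb G_m^{d_i}\to\mathbf G_{O'}$. For an $O$-algebra $C$, a point $(g_i)\in Y(C)$ gives homomorphisms
$$h_{i,\sigma}={}^\sigma(g_i\iota_ig_i^{-1}):\mathbb G_m^{d_i}\longrightarrow\mathbf G\qquad(\sigma\in\Gamma)$$
over $C\otimes_OO'$. Let $X\subset Y$ be the subfunctor on which these homomorphisms commute pairwise. By (F5), applied to the commutator maps, $X$ is a closed subscheme of $Y$.

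For infinitely many $n$, the tuple $(g_{i,n})$ lies in $X(O_n)$. Indeed, $\mathbf T_n$ is defined over $O_n$, so every $h_{i,\sigma}$ then factors through $(\mathbf T_n)_{O'_n}$. By (F4), there is a point $(g_i)\in X(O)$.

For this point, the product of the $h_{i,\sigma}$ is a homomorphism over $O'$. It is compatible with the action of $\Gamma$ that permutes the factors. So it descends to a homomorphism
$$\prod_i\operatorname{Res}_{O'/O}\mathbb G_m^{d_i}\longrightarrow\mathbf G.$$
By (F3), its image $\mathbf T$ is a subtorus with the required properties. ∎

**Proof of (I).** Let $\mathbf T_n$ be a maximal split subtorus of $\mathbf G_n$. By Theorem A(2), and (F1) applied to $G_n$, every split subtorus of $\mathbf G_n$ has a $\mathbf G(O_n)$-conjugate inside $\mathbf T_n$. Now apply Lemma 5.1 with $O'=O$ and $m=2$. ∎

### 5.3 A splitting field independent of $n$

**Lemma 5.2.** *There is a finite Galois extension $k'/k$ such that, for all large $n$, the group $G_n$ has a maximal subtorus split by $k'$.*

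*Proof.* Let $r_n$ be the common dimension of the maximal subtori of $G_n$. By Theorem A(2), it is also the rank of the maximal subtori of $\mathbf G_n$. Subtori of $\mathbf G_{n+1}$ reduce to subtori of $\mathbf G_n$, so $r_{n+1}\le r_n$.

Suppose that $k$ is finite. The elements of finite order in $\mathrm{GL}_r(\mathbb Z)$, for $r\le r_1$, have bounded order. So one finite extension of $k$ splits all $k$-tori of dimension at most $r_1$.

Suppose now that $k$ is infinite. By (F4), choose $N$ such that $\mathbf G(O_N)$ and $\mathbf G(O)$ have the same image in $\mathbf G(k)$. Choose a maximal subtorus of $\mathbf G_N$, and let $T_0\subset\mathbf G_k$ be its special fibre. Tori are smooth, so every point of $T_0(k)$ lifts to $\mathbf G(O_N)$. It therefore lifts to $\mathbf G(O)$, and hence to $G_n(k)=\mathbf G(O_n)$ for every $n$.

Let $n\geq N$. Consider the homomorphism $\pi:G_n\to\mathbf G_k$, which is an affine morphism by Lemma 3.3(a). Let $H$ be the Zariski closure in $G_n$ of the group
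$$\{x\in G_n(k):\pi(x)\in T_0(k)\}.$$
The group $H$ is smooth, being the closure of a group of rational points. It is affine, being closed in $\pi^{-1}(T_0)$. Its image contains $T_0(k)$, which is dense in $T_0$ because $k$ is infinite. So $\pi(H)=T_0$.

Let $T$ be a maximal torus of $H$ defined over $k$. A surjection of smooth affine groups maps maximal tori onto maximal tori [Bo, 11.14], so $\pi(T)=T_0$. Hence
$$r_N=\dim T_0\le\dim T\le r_n\le r_N .$$
Thus $T$ is maximal in $G_n$ and is isogenous to $T_0$. It is therefore split by the splitting field of $T_0$, which does not depend on $n$. ∎

**Proof of (II).** Take $k'$ as in Lemma 5.2, and let $O'/O$ be the corresponding finite étale local extension. After enlarging $k'$, we may assume that the given subtorus of $\mathbf G_{O^{sh}}$ comes from a split subtorus $\mathbf S\subset\mathbf G_{O'}$.

For large $n$, Lemma 5.2 and Theorem A(2) give a subtorus $\mathbf T_n\subset\mathbf G_n$ such that $\mathbf T_n^\flat$ is maximal in $G_n$ and split by $k'$. By (F1), $(\mathbf T_n^\flat)_{k'}$ is a maximal split subtorus of $(G_n)_{k'}$.

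By Lemma 3.3(b), $(G_n)_{k'}$ is a Greenberg transform of $\mathbf G_{O'_n}$. So (F1) and Theorem A(2) over $O'_n$ show that $\mathbf S_{O'_n}$ has a $\mathbf G(O'_n)$-conjugate inside $(\mathbf T_n)_{O'_n}$. Lemma 5.1, with $m=1$, gives a subtorus of $\mathbf G$ of rank at least $\operatorname{rk}\mathbf S=r$. ∎

This completes the proof of Theorem B.

## 6. Proof of Theorem C

Let $O$ be a local ring that is not henselian. Then some finite free $O$-algebra is not a product of local rings [Ra, I, Proposition 5]. Write it as a finite product of connected rings, and choose a factor $B$ that is not local. Thus $B$ is finite free over $O$, its only idempotents are $0$ and $1$, and it has at least two maximal ideals.

Choose $b\in B$ such that neither $b$ nor $1-b$ is a unit, and put $s=b(1-b)$. Let $E$ be the $B$-module of $2\times2$ matrices with the product
$$\begin{pmatrix}a&x\\y&d\end{pmatrix}\begin{pmatrix}a'&x'\\y'&d'\end{pmatrix}=\begin{pmatrix}aa'+sxy'&ax'+xd'\\ya'+dy'&syx'+dd'\end{pmatrix}.$$
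This is an associative algebra: it is the base change, along $z\mapsto s$, of the subring of $M_2(\mathbb Z[z])$ whose lower left entries are divisible by $z$.

Define $\mathbf G(C)=(E\otimes_OC)^\times$. This is a principal open subscheme of an affine space over $O$, so it is a smooth affine group scheme. The elements
$$e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad e'=\begin{pmatrix}b&1\\1&1-b\end{pmatrix}$$
are idempotents of $E$. Each has an entry equal to $1$, so the cocharacters $t\mapsto te+1-e$ and $t\mapsto te'+1-e'$ are monomorphisms. They define two split subtori of $\mathbf G$.

Suppose that all maximal split subtori of $\mathbf G$ were conjugate. Then the first of our subtori would commute with a conjugate of the second. So $e$ would commute with $e''=ge'g^{-1}$ for some $g\in E^\times$. This forces $e''$ to be diagonal. Its upper left entry is then an idempotent of $B$, hence is $0$ or $1$.

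Taking the upper left entry modulo $s$ is a ring homomorphism from $E$ to the commutative ring $B/sB$. It therefore takes the same value on $e'$ and $e''$. Hence $b\in sB$ or $1-b\in sB$. In the first case $b\in(1-b)B$, so $1-b$ is a unit. In the second case $1-b\in bB$, so $b$ is a unit. Both contradict the choice of $b$. ∎
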